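\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\half}{\tfrac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Beta integral and local factors]{On Euler's beta integral and the integrality of the $q$-series associated to local factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B65, 33C45, 42C05, 47B36}
\keywords{Local factors, $q$-series, Orthogonal polynomials, Jacobi matrix, Pascal matrix}

\begin{document}

\begin{abstract}
We consider the measure on the critical line defined by the local factors of the Riemann zeta function at the archimedean place and at one prime $p$. Connes, Consani and Moscovici proved that its normalized Hankel determinants and its monic orthogonal polynomials are given by series in $q=1/p$ with coefficients in $\Z[1/\sqrt2]$. We give a short proof of this theorem. In the basis of rising factorials, Euler's beta integral computes the Gram matrix of the measure. After its rows and columns are rescaled, this matrix is the entrywise product of a Pascal matrix of determinant one with a matrix of explicit $q$-series, and the integrality can be read on the entries.
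\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the setting of the semilocal trace formula \cite{C}, a finite set $S\ni\infty$ of places of $\Q$ determines a spectral measure for the scaling operator. Its density is the squared modulus, on the critical line, of the product of the local factors at the places of $S$ \cite{CCM1}. For $S=\{p,\infty\}$, Connes, Consani and Moscovici \cite{CCM2} expanded the Hankel determinants $D_n$ of this measure in powers of $q=1/p$. They proved that $D_n(q)/D_n(0)$ has its coefficients in the ring
$$\cR:=\Z[1/\sqrt2]$$
(Theorem 5.9 there), and deduced the same property for the characteristic polynomials of the truncated Jacobi matrix (Theorem 6.7). The difficulty is that $D_n(0)$ equals $\prod_{j\le n}(2j)!$ up to a unit of $\cR$, and one has to explain why this large number divides every coefficient of $D_n(q)$.

The proof in \cite{CCM2} is the only one we know of. It expands the moments in Lambert series, and inverts the archimedean Hankel matrix by means of Aitken's formula and the explicit archimedean orthogonal polynomials. The perturbation is then written as a series of rank one operators. A divisibility lemma based on Catalan numbers shows that their entries are cyclotomic integers up to powers of $2$, and one finally descends to $\Q(\sqrt2)$.

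We keep from \cite{CCM2} the idea of exhibiting $D_n(q)/D_n(0)$ as the determinant of a matrix with integral entries, but none of the steps just listed is needed. With $z=\frac14+\frac{is}2$, we replace the powers $s^j$ by the rising factorials $(z)_j=z(z+1)\cdots(z+j-1)$. The archimedean factor absorbs them, since $(z)_j\Gamma(z)=\Gamma(z+j)$, so that the whole Gram matrix is given by one beta integral. Its $(j,k)$ entry turns out to be divisible by $(\half)_j\,k!$, and the product of these row and column factors is $D_n(0)$, up to a unit.

The tools are classical. The functions $(z)_j\Gamma(z)$ are, up to normalization, the Mellin transforms of $x^{2j}e^{-\pi x^2}$, and as such they underlie the computation of the Mellin transforms of Hermite functions (see \cite{BN} and \cite[\S3]{CCM1}). The triangular factorization \eqref{LU} is a shifted form of the familiar one for the Pascal matrix \cite{ES}.

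The paper is organized as follows. In \S\ref{ortho} we fix the notation for orthogonal polynomials, and in \S\ref{gram} we compute the Gram matrix. The two integrality theorems follow in \S\ref{integ} (Theorems \ref{thmdet} and \ref{thmpol}). The last section contains two complements, which are not used in these proofs. We recover the remaining assertions of \cite[Theorem 5.9]{CCM2}, which served there as intermediate steps, and we comment on the convergence of the series at $q=1/p$. The expansions of eigenvalues and the hypergeometric formulas of \cite[\S\S6--7]{CCM2} are separate results, which we do not discuss.

\section{Gram determinants and orthogonal polynomials}\label{ortho}

Let $d\mu$ be an even positive measure on $\R$ with infinite support and finite moments $c(n)=\int s^n d\mu(s)$. Let $D_n:=\det\big(c(j+k)\big)_{0\le j,k\le n}>0$ and $D_{-1}:=1$. If, for each $j$, $e_j$ is a polynomial of degree $j$ whose leading coefficient has modulus one, a triangular change of basis gives
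\begin{equation}\label{change}
D_n=\det\Big(\int e_j\,\overline{e_k}\,d\mu\Big)_{0\le j,k\le n}.
\end{equation}
In the basis of orthonormal polynomials, multiplication by $s$ is a symmetric tridiagonal matrix. Its diagonal vanishes since $d\mu$ is even, and its off-diagonal entries $a_0,a_1,\dots$ satisfy (see \cite[\S\S2.2, 3.2]{Sz})
\begin{equation}\label{an}
a_n^2=D_{n-1}D_{n+1}/D_n^2.
\end{equation}
Let $P_n(x)$ be the monic characteristic polynomial of the compression of this operator to the polynomials of degree $<n$. Expanding the determinant along its last row, one gets
\begin{equation}\label{rec}
P_0=1,\qquad P_1=x,\qquad P_{n+1}=xP_n-a_{n-1}^2P_{n-1}.
\end{equation}
Thus the $P_n$ are the monic orthogonal polynomials. Neither $a_n^2$ nor $P_n$ changes when $d\mu$ is multiplied by a positive constant.

\section{The Gram matrix for a single prime}\label{gram}

For $s\in\R$ we put $z=\frac14+\frac{is}2$, so that $z+\bar z=\frac12$. We consider the even measures
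$$
d\mu_0:=\frac{|\Gamma(z)|^2}{4\pi^{3/2}}\,ds,\qquad
d\mu_q:=\frac{1-q}{|1-q^{2z}|^2}\,d\mu_0\quad(0<q<1).
$$
Their densities decay exponentially by Stirling's formula. For $q=1/p$, $d\mu_q$ is a constant multiple of the measure attached to $S=\{p,\infty\}$. We write $D_n(q)$, $a_n(q)$ and $P_n(x,q)$ for the objects of \S\ref{ortho} associated to $d\mu_q$, $0\le q<1$.

Since $|q^{2z}|^2=q$, the factor in front of $d\mu_0$ is a Poisson kernel, and one has, uniformly in $s$,
\begin{equation}\label{poisson}
\frac{1-q}{|1-q^{2z}|^2}=1+\sum_{m\ge1}\big(q^{2m\bar z}+q^{2mz}\big).
\end{equation}

\begin{prop}\label{propgram}
Let $j,k\ge0$ be integers.

$(i)$~For every $t>0$ one has
\begin{equation}\label{beta}
\int (z)_j\,(\bar z)_k\;t^{2\bar z}\,d\mu_0=(\half)_{j+k}\,\frac{t^{2j+1}}{(1+t^2)^{j+k+1/2}}.
\end{equation}

$(ii)$~Let $e_j(s):=2^j(z)_j$. For $0\le q<1$ one has
$$\int e_j\,\overline{e_k}\,d\mu_q=\frac{1}{\sqrt2}\,(\half)_{j+k}\,S_{jk}(q),$$
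where
\begin{equation}\label{S}
S_{jk}(q):=1+\sum_{m\ge1}\big(q^{(2j+1)m}+q^{(2k+1)m}\big)\Big(\frac{2}{1+q^{2m}}\Big)^{j+k+1/2}.
\end{equation}
\end{prop}

\begin{proof}
$(i)$~Euler's beta integral \cite[(5.12.3)]{DLMF} is the identity
$$\Gamma(a)\Gamma(b)=\Gamma(a+b)\int_0^\infty \frac{x^{a}}{(1+x)^{a+b}}\,\frac{dx}x\qquad(\Re a>0,\ \Re b>0).$$
We take $a=z+j$ and $b=\bar z+k$. The sum $a+b=j+k+\frac12$ does not depend on $s$, and
$$
(z)_j\,(\bar z)_k\,|\Gamma(z)|^2=\sqrt\pi\,(\half)_{j+k}\int_0^\infty\frac{x^j}{(1+x)^{j+k+1/2}}\;x^{z}\,\frac{dx}x .
$$
The integral converges absolutely and the left side is integrable in $s$. Mellin inversion on the line $\Re z=\frac14$, on which $\frac{dz}{2\pi i}=\frac{ds}{4\pi}$, therefore gives
$$
\int (z)_j\,(\bar z)_k\;x^{-z}\,d\mu_0=(\half)_{j+k}\,\frac{x^j}{(1+x)^{j+k+1/2}}\qquad(x>0).
$$
Put $x=t^2$, multiply by $t$, and use $1-2z=2\bar z$.

$(ii)$~Integrate \eqref{poisson} term by term. The terms $1$ and $q^{2m\bar z}$ are given by \eqref{beta} with $t=1$ and $t=q^m$. The substitution $s\mapsto-s$ reduces the term $q^{2mz}$ to the term $q^{2m\bar z}$ with $j$ and $k$ exchanged.
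\end{proof}

Our normalization is that of \cite{CCM2}. Indeed, \eqref{poisson} and the case $j=k=0$ of \eqref{beta} give $\int e^{ixs}d\mu_q=\sum_{m\in\Z}q^{|m|/2}(q^me^x+q^{-m}e^{-x})^{-1/2}$, which is the generating function defining the moments in \cite[\S4]{CCM2}.

\section{Integrality}\label{integ}

\subsection{The determinants $D_n(q)$}

The series $(1+x)^{-1/2}=\sum_r\binom{2r}{r}(-x/4)^r$ is invertible in $\Z[\half][[x]]$. Taking its integer powers, one gets
\begin{equation}\label{binom}
\binom ar\in\Z[\half]\qquad\text{for all } a\in\half\Z,\ r\ge0.
\end{equation}
This is the only arithmetic input of the proof.

\begin{thm}\label{thmdet}
Let $n\ge0$ and $\Delta_n(q):=D_n(q)/D_n(0)$.

$(i)$~For $0\le q<1$ one has $\Delta_n(q)=\det M(q)$, where
\begin{equation}\label{M}
M_{jk}(q):=\binom{j+k-\frac12}{k}\,S_{jk}(q),\qquad 0\le j,k\le n.
\end{equation}

$(ii)$~The function $\Delta_n(q)$ is the sum of a series in $1+q\,\cR[[q]]$ which converges for $|q|<1$.
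\end{thm}

\begin{proof}
$(i)$~The polynomial $e_j$ has degree $j$ and leading coefficient $i^j$, so that \eqref{change} applies. One has
$$(\half)_{j+k}=(\half)_j\;k!\;\binom{j+k-\frac12}{k}.$$
In the Gram matrix of Proposition \ref{propgram} we can thus take $(\half)_j/\sqrt2$ out of the $j$-th row and $k!$ out of the $k$-th column. This gives
\begin{equation}\label{Dn}
D_n(q)=\det M(q)\;\prod_{j=0}^n\frac{(\half)_j\,j!}{\sqrt2}.
\end{equation}
Since $S_{jk}(0)=1$, Vandermonde's convolution $\binom{j+k-1/2}{k}=\sum_{r}\binom jr\binom{k-1/2}{k-r}$ reads
\begin{equation}\label{LU}
M(0)=LU,\qquad L_{jr}:=\binom jr,\qquad U_{rk}:=\binom{k-\frac12}{k-r}.
\end{equation}
The matrix $L$ is lower triangular, $U$ is upper triangular, and their diagonal entries are $1$. Hence $\det M(0)=1$, and the product in \eqref{Dn} is $D_n(0)$.

$(ii)$~By \eqref{binom}, the $m$-th term of the sum \eqref{S} belongs to $\sqrt2\,q^m\,\Z[\half][[q]]$. The terms are holomorphic in the disk $|q|<1$, and the sum converges uniformly on its compact subsets. Using \eqref{binom} again, each entry of $M(q)$ is a series in $\cR[[q]]$ which converges in this disk. The same then holds for $\det M(q)$.
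\end{proof}

For instance \eqref{M} gives
$$\Delta_1=\tfrac32S_{00}S_{11}-\half S_{01}^2=1+\sqrt2\,q+(\sqrt2-4)\,q^2+\big(\tfrac{25}{\sqrt2}-8\big)q^3+\cdots,$$
in agreement with the expansion found in \cite[\S4.1]{CCM2}.

\subsection{The Jacobi matrix and the polynomials $P_n(x,q)$}

As in \cite[Corollary 4.3]{CCM2}, the series which occur here are quotients. We call \emph{universal $q$-series over $\cR$} a quotient $f/g$, where $f\in\cR[[q]]$ and $g\in1+q\,\cR[[q]]$ converge for $|q|<1$, and $g$ has no zero in $[0,1)$. These quotients form a subring of $\cR[[q]]$. The value at $q\in[0,1)$ is $f(q)/g(q)$. It is obtained from the power series by analytic continuation along $[0,q]$, and it equals the sum of that series whenever the latter converges (see \S\ref{conv}).

\begin{thm}\label{thmpol}
$(i)$~With $\Delta_{-1}:=1$, one has for all $n\ge0$
\begin{equation}\label{jacobi}
a_n(q)^2=(n+\half)(n+1)\,\frac{\Delta_{n-1}(q)\,\Delta_{n+1}(q)}{\Delta_n(q)^2},
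\end{equation}
and the last factor is a universal $q$-series over $\Z[1/\sqrt2]$ with constant term $1$.

$(ii)$~The coefficients of $P_{n+1}(x,q)$ are universal $q$-series over $\Z[1/\sqrt2]$. For every prime $p$, their values at $q=1/p$ are the coefficients of the characteristic polynomial of multiplication by $s$, compressed to the polynomials of degree $\le n$ in
$$
L^2\Big(\R,\ \big|1-p^{-\frac12-is}\big|^{-2}\,\big|\Gamma(\tfrac14+\tfrac{is}2)\big|^2\,ds\Big).
$$
\end{thm}

\begin{proof}
$(i)$~Insert \eqref{Dn} in \eqref{an} to get \eqref{jacobi}. Then apply Theorem \ref{thmdet} $(ii)$, noting that $\Delta_n(q)>0$ for $0\le q<1$ because $d\mu_q$ has a positive density.

$(ii)$~The first assertion follows from $(i)$ and \eqref{rec} by induction on $n$. The second holds because the measure in question is a constant multiple of $d\mu_{1/p}$.
\end{proof}

\section{Complements}\label{compl}

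\subsection{The matrices $\cA_n^\pm(q)$}

Let $\pi_j$ be the real orthonormal polynomials of $d\mu_0$, and let
$$\gamma_{jk}(q):=\int\pi_j\,\pi_k\,d\mu_q-\delta_{jk}.$$
These are power series in $q$ by Proposition \ref{propgram}, and they vanish for $j-k$ odd. We let $\cA_n^+(q)$ and $\cA_n^-(q)$ be the blocks of $(\gamma_{jk})_{0\le j,k\le n}$ with even and with odd indices. Up to conjugation by a diagonal matrix of signs, they are the matrices of the same name in \cite[\S5.2]{CCM2}. The first two parts of \cite[Theorem 5.9]{CCM2} now follow without any formula for the $\pi_j$. We denote by $\Z^{\rm cyc}$ the ring of cyclotomic integers.

\begin{cor}
$(i)$~Each coefficient $c$ of $\gamma_{jk}(q)$ satisfies $c^2\in\Z[\half]$. In particular $c\in\Z^{\rm cyc}[\half]$.

$(ii)$~Every principal minor of $(\gamma_{jk})$ belongs to $\cR[[q]]$. In particular so does $\operatorname{Tr}(\wedge^m\cA_n^\pm)$ for all $m,n$.
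\end{cor}

\begin{proof}
Fix $n$ and let $N(q):=L^{-1}M(q)U^{-1}$. By Proposition \ref{propgram}, $M_{jk}(q)$ is the integral against $d\mu_q$ of the product of $\sqrt2\,e_j/(\half)_j$ and $\overline{e_k}/k!$. Since $L$ and $U$ are triangular, it follows that $N_{jk}(q)=\int f_j\,g_k\,d\mu_q$, where $f_j$ and $g_j$ are polynomials of degree $j$ independent of $q$.

By \eqref{LU}, $N(0)$ is the identity. Hence $f_j$ and $g_j$ are orthogonal, for $d\mu_0$, to all polynomials of degree $<j$, and $f_j=\lambda_j\pi_j$, $g_j=\lambda_j^{-1}\pi_j$ for some constants $\lambda_j\neq0$. Therefore
$$
\lambda_j\lambda_k^{-1}\,\gamma_{jk}(q)=\Big(L^{-1}\big(M(q)-M(0)\big)U^{-1}\Big)_{jk}\in\sqrt2\;\Z[\half][[q]],
$$
because $L^{-1}$ and $U^{-1}$ have entries in $\Z[\half]$, while $M(q)-M(0)$ has entries in $\sqrt2\,\Z[\half][[q]]$.

$(i)$~As $\gamma_{jk}=\gamma_{kj}$, one gets $c^2=(\lambda_j\lambda_k^{-1}c)(\lambda_k\lambda_j^{-1}c)\in\Z[\half]$. The square root of any integer lies in $\Z^{\rm cyc}$, by the evaluation of quadratic Gauss sums.

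$(ii)$~Principal minors are invariant under conjugation by a diagonal matrix, and the trace of $\wedge^m$ is the sum of the principal minors of size $m$.
\end{proof}

\subsection{Evaluation at $q=1/p$}\label{conv}

The series $\Delta_n(q)$ converge at $q=1/p$ for every prime. For their quotients the analytic continuation cannot be dispensed with, either in Theorem \ref{thmpol} or in \cite[Theorem 6.7]{CCM2}, as the following numerical estimates show.

\begin{rem}
One has $P_3=x^3-\frac{c(4)}{c(2)}\,x$. Since $|e_1|^2=s^2+\frac14$ and $|e_2|^2=s^4+\frac{13}2s^2+\frac{25}{16}$, Proposition \ref{propgram} gives
$$
\frac{c(4)}{c(2)}=\frac{5F}{4G}-\frac{13}2,\qquad F:=21S_{22}-5S_{00},\qquad G:=3S_{11}-S_{00}.
$$
Summing \eqref{S} at $q_0=0.223+0.315\,i$, one finds $|G(q_0)|<0.05$, $|G'(q_0)|>10$ and $|F(q_0)|>10$. Replacing $1+q^{2m}$ by $1-q^{2m}$ in \eqref{S} gives a majorant series for $S_{jk}$, from which $|F'|<500$ and $|G''|<500$ for $|q|\le0.4$.

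The disk $|q-q_0|\le0.01$ lies in $|q|<0.4$, and $|F|>5$ on it. On its boundary one has
$$|G(q)-G'(q_0)(q-q_0)|<0.075<|G'(q_0)(q-q_0)|,$$
so that $G$ has a zero in this disk by Rouch\'e's theorem. The $q$-series for the coefficient of $x$ in $P_3(x,q)$ thus has radius of convergence less than $0.4$, and it diverges at $q=1/2$.
\end{rem}

\end{document}
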